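# THE CONTINUOUS LIMITS OF INTEGRABLE MAPPINGS AND THE PAINLEVÉ PROPERTY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that every continuous limit of a confining Gambier mapping has the Painlevé property, whatever the number of steps needed for confinement. The same holds for all mappings of bounded degree, of any order. We then extend the result to confining second-order mappings of zero algebraic entropy, and so to discrete Painlevé equations of all types. The only restriction is that the step of a multiplicative or elliptic equation must tend to the neutral element. Examples show that neither confinement nor zero entropy suffices alone.

## 1. Introduction

The linearisable second-order equations with the Painlevé property are typified by the equation of Gambier [1], a cascade of two Riccati equations:
$$y'=-y^2+by+c,\qquad x'=ax^2+nyx+\sigma. \tag{1.1}$$
The Painlevé property imposes two conditions on it. The coupling $n$ must be an integer, and the coefficients must obey a differential relation, depending on $n$, which removes the logarithms.

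Grammaticos, Ramani and Lafortune [2] derived the general discrete form of (1.1),
$$\bar y=\frac{ay+b}{y+1},\qquad \bar x=\frac{xy/d+c^2}{x+dy}, \tag{1.2}$$
and studied it by singularity confinement [3]. Here too there are two conditions. The singularity which starts at $y_0=c_0$ is confined after $N$ steps if
$$y_N=-c_N,\qquad x_N=d_Nc_N. \tag{1.3}$$
For a particular continuous limit they showed that the first condition gives $n=N$. That the second one removes the logarithms was checked in [4] for the first few $N$.

Behind these calculations lies a general question: must the continuous limit of an integrable confining mapping have the Painlevé property? Many limits of discrete Painlevé equations have been computed, and Sakai [5] related the standard ones to degenerations of rational surfaces. However, one mapping can have several inequivalent limits [6], and we know of no result which covers all of them.

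We call a second-order mapping *confining* if it has a space of initial conditions, that is, if it becomes an isomorphism between smooth projective surfaces. It has *zero entropy* if the degree of its iterates grows subexponentially [7]. Mase [8] showed that a mapping with both properties either has bounded degree or is a discrete Painlevé equation, autonomous cases included. Such an equation has a step $q$, which lies in the additive group, the multiplicative group or an elliptic curve. We prove the following.

**(A)** *Every continuous limit of a mapping of bounded degree, of any order, has the Painlevé property. This applies to (1.2)–(1.3) for every $N$.*

**(B)** *Every continuous limit of a confining second-order mapping of zero entropy has the Painlevé property, provided that, in the multiplicative and elliptic cases, the step tends to the neutral element.*

**(C)** *Neither confinement nor zero entropy can be omitted from (B).*

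Section 2 contains the definitions and the proof of (A). The main result (B) occupies sections 3 to 5, and the examples for (C) are in section 6.

## 2. The Gambier mapping and its continuous limits

We consider a mapping
$$\bar{\mathbf x}=f(\mathbf x,z;t),\qquad \bar z=z+\epsilon, \tag{2.1}$$
birational in $\mathbf x=(x_1,\dots,x_r)$, where $\epsilon$ is a constant times a positive integer power of the small parameter $t$. Its coefficients are Laurent series in $t$, possibly formal, whose terms are meromorphic in a fixed domain of $z$. We suppose that all scalings and birational changes of variables have already been made, so that
$$f=\mathbf x+\epsilon\,\mathbf v(\mathbf x,z)+O(\epsilon t). \tag{2.2}$$
The *continuous limit* is $\mathbf x'=\mathbf v(\mathbf x,z)$. It has the *Painlevé property* if the solutions with initial values outside a proper algebraic subset continue meromorphically along every path which avoids a fixed discrete set of values of $z$.

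Let $k$ be the algebraic closure of the field of meromorphic functions of $z$, and put $R=k[[t]]$ and $K=k((t))$. The field $F=K(\mathbf x)$ lies in $k(\mathbf x)((t))$. We write $\xi$ for the $t$-adic valuation of the latter and $|\cdot|$ for its absolute value.

The mapping defines an automorphism $\varphi$ of both fields, which acts on $K$ as $\exp(\epsilon\, d/dz)$. By (2.2),
$$|\varphi(g)-g|\le|\epsilon|\,|g|, \tag{2.3}$$
and $T=(\varphi-1)/\epsilon$ reduces modulo $t$ to the derivation $v=\partial_z+\mathbf v\cdot\partial_{\mathbf x}$.

Suppose that all iterates have degree at most $d$. We interpolate them by Newton's series, as is done in $p$-adic dynamics [9]:
$$g_i(s)=\sum_{j\ge0}\frac{s(s-\epsilon)\cdots(s-(j-1)\epsilon)}{j!}\,T^jx_i\ \in\ k(\mathbf x)[[s,t]]. \tag{2.4}$$
We have $g_i(n\epsilon)=\varphi^n(x_i)$. At $t=0$, the series $g_i$ is the Taylor series of the solution of the limit equation which takes the value $\mathbf x$ at $z$.

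A function $g$ is rational of degree at most $d$ exactly when the functions $m$ and $mg$ are linearly dependent, $m$ running over the monomials of degree at most $d$. This is equivalent to the vanishing of all their generalised Wronskians in $\mathbf x$ [10]. For $g=g_i$ these Wronskians are power series in $(s,t)$ which vanish on infinitely many curves $s=n\epsilon$. They therefore vanish identically.

Setting $t=0$, we find that the flow between nearby regular values of $z$ is rational in the initial data, with coefficients meromorphic in $z$. These rational maps are dominant, since the flow is locally invertible, so they can be composed along any path. The result is meromorphic in $z$ and the initial data together. Its restriction to a regular initial value is the required continuation, and (A) is proved.

It remains to see that the Gambier mapping has bounded degree (degree growth for such mappings was studied in [11]). Each $y_j$ is homographic in $y_0$. Hence $x_n$ is obtained from $x_0$ through a product $L_{n-1}\cdots L_0$ of $2\times2$ matrices which are linear in $y_0$.

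By (1.3), the product $L_{j+N}\cdots L_j$ vanishes at the value of $y_0$ for which $y_j=c_j$. These values are distinct, periodic singularities being excluded as in [2]. Thus $n-N$ linear factors cancel, and $x_n$ has degree at most $N$ in $y_0$. Consequently, for every $N$, any limit of the form (1.1) satisfies both of Gambier's conditions.

## 3. Discrete Painlevé equations: a model adapted to the limit

We now take $\mathbf x=(x,y)$. We assume that $\varphi$ acts biregularly on a smooth projective surface $X$ over $K$ with function field $F$, with zero entropy and unbounded degree. We shall freely replace $t$ by a root of $t$, and $\varphi$ by a power of $\varphi$. Neither changes the limit equation.

The difficulty is that the scaling, which is recorded by $\xi$, is arbitrary. We shall associate with it a degeneration of $X$ of a standard kind, and show that the mapping is already close to the identity there.

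### 3.1. A lifting principle

A derivation of a $k$-variety which extends $d/dz$ is a non-autonomous vector field on a family of complex varieties. We call it *complete* if it is regular and its solutions continue along all paths which avoid a discrete set of $z$. Completeness passes upwards through a proper morphism compatible with regular derivations. It passes downwards if the morphism is also surjective.

Let $\mathcal V$ be an integral noetherian flat $R$-scheme whose special fibre $V_0$ is of finite type over $k$. Assume that its function field is a $\varphi$-stable dense subfield of $k(x,y)((t))$, and that $\xi$ has a centre on $\mathcal V$.

**(3.1)** *If $T$ preserves the local rings of $\mathcal V$ along $V_0$ and induces a complete derivation of $V_0$, then the limit has the Painlevé property.*

To see this, choose $f_0,f_1,f_2$ in the local ring of the centre with $f_1/f_0\equiv x$ and $f_2/f_0\equiv y$ modulo $t$. Blow up the ideal of the functions $g$ with $|g|\le|f_0|$. By (2.3) this ideal is stable under $T$. The identity
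$$T(f/g)=\frac{Tf/g-(f/g)\,Tg/g}{1+\epsilon\,Tg/g}$$
then shows that $T$ preserves the local rings of the blow-up along its special fibre.

The operator $T$ also preserves the ideal of the new centre of $\xi$. The closure of this centre has function field $k(x,y)$, is proper over $V_0$, and carries $v$ as a regular derivation. So $v$ is complete on it, and $x,y$ are meromorphic along the general solution.

### 3.2. The Weierstrass form

We first recall the reduction of Gizatullin [12] and Mase [8]. We may assume that $\varphi^*$ is unipotent on $\operatorname{Pic}X$. It is not the identity, so it fixes a nonzero nef integral class $\theta$ with $\theta^2=\theta\cdot K_X=0$.

If $K_X$ is not proportional to $\theta$, then $K_X^2<0$. The class $K_X+\theta$ is effective by Riemann–Roch, and so contains a $(-1)$-curve orthogonal to $\theta$. All such curves are disjoint, by the Hodge index theorem, and we contract them together. Repeating this, we reach a surface with $-K_X$ nef and $K_X^2=0$.

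We take an invariant divisor $D\in|-K_X|$. If $|-K_X|$ is a pencil, we take a singular fibre and pass to a power of $\varphi$. The *step* $q$ is the class of $\mathcal O(D)|_D$ in $\operatorname{Pic}^0D$.

The hypothesis of (B) means that $q\equiv1$ modulo $t$ in the multiplicative case. In the elliptic case it means that $q$ reduces to the origin of the semistable model. For a $q$-difference equation in which some coefficient obeys $\bar a=qa$, it holds automatically by (2.3).

Now contract a $(-1)$-curve of $X$ to a point $p$. We obtain a weak del Pezzo surface of degree one, and $p$ lies on none of its $(-2)$-curves because $D$ is nef. Its anticanonical model $S\subset\mathbb P(1,1,2,3)$ is
$$W^2=U^3+A(H)U+B(H),\qquad \deg A\le4,\quad\deg B\le6. \tag{3.2}$$
Since $X$ has finitely many $(-2)$-curves, we may assume that $\varphi$ acts biregularly on the blow-up of $S$ at $p$.

We choose $H$ so that the image of $D$ is the curve $H=\infty$. This is the cubic $W^2=U^3+A_4U+B_6$ formed with the top coefficients of $A$ and $B$. The point $p$ is a smooth point of it, and $q=o-p$, where $o$ is its origin. Let $\kappa$ be the value of $U/W$ at $p$, with $\kappa=0$ if $p=o$. The hypothesis on the step says that $|U(p)|=|\kappa|^{-2}$ if $p\ne o$, and that
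$$|\kappa|\lambda_\infty<1,\qquad\lambda_\infty=\max(|A_4|^{1/4},|B_6|^{1/6}). \tag{3.3}$$
In the additive case $\lambda_\infty=0$ and there is no condition.

### 3.3. The choice of scale

For a disc $\mathfrak B=\{|H-c|\le r\}$ put
$$\lambda(\mathfrak B)=\max(\|A\|^{1/4},\|B\|^{1/6}),$$
where $\|\cdot\|$ is the Gauss norm on $\mathfrak B$. As $r$ grows, $\lambda/r$ decreases to $\lambda_\infty$, strictly so while it exceeds $\lambda_\infty$.

Call $\mathfrak B$ *admissible* if $|\kappa|\lambda\le r$. By (3.3), every disc lies in a smallest admissible one. Either this is the disc itself, or it satisfies $|\kappa|\lambda=r$.

For an admissible disc we substitute
$$H=c+\rho h,\qquad U=\mu^2u,\qquad W=\mu^3w,\qquad |\rho|=r,\quad|\mu|=\lambda.$$
Then (3.2) defines a scheme $\mathcal S$ over $R$, and the reductions $A_0,B_0$ of its coefficients are not both zero. The constant $\kappa$ becomes $\kappa'=\kappa\mu/\rho$, with reduction $\kappa_0\in k$.

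If $\kappa_0=0$, the point $p$ reduces to $o$. Otherwise $\lambda/r>\lambda_\infty$, so the curve at infinity reduces to $w^2=u^3$, and $p$ reduces to $(\kappa_0^{-2},\kappa_0^{-3})$. In both cases $\mathcal S$ is smooth along $p$, and we blow up this section.

Every nonconstant $G\in F$ can be written $c+t^jG_j+\cdots$ with $c\in K$ and $G_j\notin k$. We call the disc of centre $c$ and radius $|t|^j$ the *disc of $G$*. Let $\mathfrak B_1$, of radius $r_1$, be the smallest admissible disc containing the disc of $H$, and put $\nu=|U|^{1/2}$.

If $\nu\le\lambda(\mathfrak B_1)$, we choose $\mathfrak B_1$. Then $|h|,|u|,|w|\le1$, and the centre of $\xi$ lies in the affine chart.

If $\nu>\lambda(\mathfrak B_1)$, then $|W/U|=\nu$. We choose instead the smallest admissible disc $\mathfrak B_2$ containing the disc of
$$H^*=H-\kappa W/U.$$
The disc $\mathfrak B$ concentric with $\mathfrak B_1$ and of radius $\max(r_1,|\kappa|\nu)$ is admissible and contains $\mathfrak B_2$. Moreover $\lambda(\mathfrak B)<\nu$. This is our assumption if $\mathfrak B=\mathfrak B_1$, and otherwise monotonicity gives $|\kappa|\lambda(\mathfrak B)<|\kappa|\nu$. In the coordinates of $\mathfrak B_2$ we therefore have
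$$|w/u|=|u|^{1/2}>1,\qquad |h^*|\le1,\qquad\text{where } h^*=h-\kappa'w/u.$$
It follows that $\xi$ is centred on $\mathcal S$ at the reduction of $p$, where $u/w$ and $h^*u/w$ are local coordinates. After the blow-up its centre lies on the exceptional curve. There $h^*$ is a coordinate, and the curve at infinity passes through $h^*=\infty$.

In both cases the centre is not contained in the strict transform of the curve at infinity. If $\kappa_0=0$, the chosen disc is the disc of $H$ or of $H^*$ itself, so the centre also dominates the $h$-line.

### 3.4. The special fibre

Put $\Delta=4A^3+27B^2$ in the new coordinates. If its reduction $\Delta_0$ is nonzero, the special fibre $S_0$ either has only rational double points or is a cone over an elliptic curve.

If $\Delta_0=0$, then $A_0=-Q^2/3$ and $B_0=2Q^3/27$, with $Q(h)\ne0$ of degree at most two. The normalisation of $S_0$ is then the plane with coordinates $h$ and $\eta=w/(u-Q/3)$. The double curve comes from the reduced conic
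$$\Gamma:\ \eta^2=Q(h),\qquad\text{glued by }\ \iota:(h,\eta)\mapsto(h,-\eta). \tag{3.4}$$

In all cases $S_0$ is semi-log canonical. By inversion of adjunction, the blow-up of $\mathcal S$ at $p$ has canonical singularities. It therefore has a small $\mathbb Q$-factorialisation $\mathcal X$, and only finitely many divisors over $\mathcal X$, centred in the special fibre, have discrepancy zero. For these facts see [13], and for their validity over $k[[t]]$ see [14, 15].

The special fibre $X_0$ of $\mathcal X$ is integral. The relative form $\omega=dh\wedge du/w$ has divisor $-\mathcal D$, where $\mathcal D$ is the transform of the curve at infinity. The divisor $\mathcal D$ is nef, since before $\mathbb Q$-factorialisation it cuts out an irreducible curve of square zero on the special fibre.

We write $\Omega=X_0\setminus\mathcal D$. We let $Y$ be a resolution of $X_0$, and $D_Y$ the pull-back of $\mathcal D$ to $Y$. There are five cases.

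- **(F)** $\kappa_0=0$. Then $h$ fibres $X_0$, the generic fibre $C$ is a smooth or nodal cubic, and the centre of $\xi$ is a point of $C$, possibly its generic point.
- **(N1)** $\kappa_0\ne0$, $\Delta_0\neq0$, and $A_0,B_0$ are not both constant. The minimal resolution of $X_0$ is a Sakai surface of additive type with nonzero step.
- **(N2)** $\kappa_0\ne0$, $\Delta_0\neq0$, and $A_0,B_0$ are constant.
- **(N3)** $\kappa_0\ne0$, $\Delta_0=0$ and $\deg Q=1$.
- **(N4)** $\kappa_0\ne0$, $\Delta_0=0$ and $Q$ is constant.

In case (N2), $\Omega$ is an affine line bundle over an elliptic curve, with fibre coordinate $h$ away from the origin and $h-\kappa_0w/u$ near it. This is the universal vector extension of the curve [16]. It is a commutative algebraic group with no complete curves and no nonconstant regular functions.

In cases (N3) and (N4), $Y$ is ruled by $I=h-\kappa_0\eta$, and $D_Y$ is the fibre $I=\infty$. Let $j$ be the involution of $\Gamma$ which preserves $I$. The affine part of $\Gamma$ is a parabola or a pair of lines, and $\iota j$ acts on each component as a nonzero translation.

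We shall twice need the following property.

**(3.5)** *In the cases (N), let $G$ be a $\mathbb Q$-divisor on $Y$ which is disjoint from $D_Y$. Suppose that $G$ is pulled back from $X_0$, or that its support is the preimage of a subset of $X_0$. If $G\neq0$, then $G^2<0$.*

By the Hodge index theorem $G^2\le0$. If $G^2=0$, the positive and negative parts of $G$ both have square zero, and so are numerically proportional to $D_Y$.

In case (N1) the surface is rational, so a nonzero multiple of $\mathcal O(D_Y)$ would be trivial along $D_Y$. This is impossible, because a nonzero additive step is not torsion. In case (N2) there are no complete curves in $\Omega$. In cases (N3) and (N4), $G$ would be a combination of whole fibres of $I$. Its support would then meet $\Gamma$ in a nonempty finite set invariant under both $\iota$ and $j$, which is again impossible.

### 3.5. Invariance of the model

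Let $\mathcal G$ be the normalised graph of the birational map $\varphi$ of $\mathcal X$, with projections $\pi$ and $\pi'$. We claim that
$$\pi'^*\mathcal D=\pi^*\mathcal D. \tag{3.6}$$
The two sides agree over $K$. We can therefore write
$$\pi'^*\mathcal D=\pi^*\mathcal D+m\operatorname{div}(t)-Z,$$
with $Z$ exceptional for $\pi$. The divisor $-Z$ is $\pi$-nef. By the negativity lemma [13, Lemma 3.39], $Z$ is effective and its support is a union of fibres of $\pi$.

Take $Y$ to dominate the strict transform of $X_0$ in $\mathcal G$, and let $Z_Y$ be the pull-back of $Z$. Both $D_Y$ and $D_Y-Z_Y$ are nef. Since $D_Y^2=0$, this forces first $D_Y\cdot Z_Y=0$ and then $Z_Y^2=0$.

In case (F), $Z_Y$ therefore lies in finitely many fibres. In the cases (N) it lies in the support of $D_Y$, by (3.5). Either way, the centre of $\xi$ is not contained in $\pi(Z)$.

So $\xi$ has order zero on $Z$ and on $\pi^*\mathcal D$. It also has order zero on $\pi'^*\mathcal D$, because $\varphi$ fixes $\xi$. Hence $m=0$ and $\pi'^*\mathcal D\le\pi^*\mathcal D$. The same argument for $\varphi^{-1}$ gives (3.6).

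Now $\varphi^*\omega=\gamma\omega$ with $\gamma\in K$, and $|\gamma|=1$ by (2.3). Together with (3.6), this shows that $\varphi$ preserves discrepancies. A power of $\varphi$ therefore fixes the divisor $X_0$. We may thus assume that $\varphi$ is an isomorphism in codimension one, and induces a birational map $\varphi_0$ of $X_0$ over $k$.

Suppose that $\varphi$ is undefined along a curve. Then $\mathcal G$ contains a surface which is finite over the product of this curve with another curve. On that surface (3.6) can hold only if $\mathcal D$ has degree zero on both curves. We conclude:

**(3.7)** *The maps $\varphi^{\pm1}$ are defined outside finitely many points and finitely many curves of $\mathcal D$-degree zero.*

## 4. The continuous limits of discrete Painlevé equations

In this section we treat all cases except (N4). We show in turn that $\varphi_0$ has finite order, that $\varphi$ is regular, and that the lifting principle (3.1) applies.

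### 4.1. Two local remarks

Let $(\mathcal O,\mathfrak m)$ be the local ring of the centre of $\xi$. Suppose that $\varphi$ is an automorphism of $\mathcal O$ with $(\varphi-1)\mathcal O\subset e\mathcal O$, where $e\in R$ and $|e|>|\epsilon|$.

By (2.3), the operator $(\varphi-1)/e$ multiplies absolute values by at most $|t|$. Izumi's theorem [17] bounds $\xi$ by a constant times the $\mathfrak m$-adic order, so sufficiently small elements of $\mathcal O$ lie in $\mathfrak m^2$. Hence:

**(4.1)** *The operator $(\varphi-1)/e$ maps $\mathcal O$ into $\mathfrak m$ and is nilpotent on $\mathfrak m/\mathfrak m^2$.*

The second remark concerns the double curve when $\Delta_0=0$. We work in the completed local ring at its generic point, with $\sqrt Q$ adjoined. There the equation factorises as $w^2=(u-e_1)((u-e_2)^2-d)$, so that
$$a_+a_-=d,\qquad a_\pm=u-e_2\pm w/\sqrt{u-e_1}.$$
Write $d=t^n(\tilde d+\cdots)$ and $\Delta=t^n(\tilde\Delta+\cdots)$. Then $\tilde\Delta$ is a numerical multiple of $Q^4\tilde d$.

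Suppose that $\varphi$ is an automorphism of this ring and acts trivially on $\Gamma$. The divisors of $a_\pm$ are multiples of the two branches, which $\varphi$ preserves. So $b_\pm=\varphi(a_\pm)/a_\pm$ are units, and
$$b_+b_-=\varphi(d)/d. \tag{4.2}$$
In particular, the multipliers of $\varphi_0$ normal to $\Gamma$ on the two branches are inverse to each other.

Suppose further that $\varphi\equiv1$ modulo some $e\in tR$, and let $\delta$ be the reduction of $(\varphi-1)/e$. Each $b_\pm$ is congruent to $1$ modulo $e$ along one branch, and by (4.2) also along the other. Taking leading terms, we obtain on $\Gamma$
$$\frac{\delta a_+}{a_+}+\frac{\delta a_-}{a_-}=\frac{\delta\tilde d}{\tilde d}. \tag{4.3}$$
Each term on the left is computed on the branch where $a_\pm$ is nonzero. On that branch $a_\pm=2(\eta^2-Q)$.

### 4.2. The reduced mapping has finite order

*Case (F).* By (3.6) and (3.7), $\varphi$ is biregular along $C$. By (4.1) with $e=1$, the map $\varphi_0$ fixes $h$ and the centre, and is unipotent on the tangent space there. An automorphism of a smooth or nodal cubic with these properties is the identity.

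*Case (N1).* By (3.6), $\varphi_0$ is crepant, so it is an automorphism of the minimal resolution. It fixes an isotropic nef class. If it had infinite order on the Picard group, it would preserve an elliptic fibration whose fibres are proportional to that class [12]. This contradicts (3.5).

A power of $\varphi_0$ is therefore an automorphism of $S_0$ fixing $p$. Since $\kappa_0\ne0$, it has the form
$$(h,u,w)\mapsto(\alpha h+\beta,\alpha^2u,\alpha^3w).$$
As $\deg A_0<4$ and $\deg B_0<6$, the number $\alpha$ is a root of unity. If $\alpha=1$ then $\beta=0$, because $A_0,B_0$ are not both constant.

*Case (N2).* By (3.6), the total transform of a point of $\Omega$ is a complete connected subset of $\Omega$, and hence a point. So $\varphi_0$ is an automorphism of $\Omega$, and it fixes the centre pointwise.

A power of $\varphi_0$ is then trivial on the elliptic curve, and reads $h\mapsto\alpha h+\beta(u,w)$ with $\alpha$ constant. The function $\beta$ is regular away from the origin, and $\beta+(\alpha-1)\kappa_0w/u$ must be regular at the origin. No elliptic function has a single simple pole, so $\beta$ is constant and $\alpha=1$. The fixed point gives $\beta=0$.

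*Case (N3).* The map $\varphi_0$ preserves the ruling. By (3.7), $\varphi$ is biregular at the generic point of the double curve. So $\varphi_0$ induces a homography of $\Gamma$ which commutes with $\iota$ and $j$, and such a homography is the identity.

Thus $\varphi_0$ fixes two points on the general fibre of $I$. Its multiplier there is a function on $\Gamma$ which is inverted by $j$, and by (4.2) also by $\iota$. Being invariant under a translation, the multiplier is constant, and so equals $\pm1$.

In all four cases we may now assume that $\varphi_0$ is the identity.

### 4.3. Regularity of the mapping

In the cases (N) put $V_0=\Omega$. In case (F) put $V_0=\Omega\cap\{P(h)\ne0\}$, where $P=\Delta_0$ if $C$ is smooth and $P=Q\tilde\Delta$ if $C$ is nodal. Over $P\ne0$ the Weierstrass model has only quotient singularities, so the $\mathbb Q$-factorialisation changes nothing there and the fibres are irreducible. We show that $\varphi$ is biregular along $V_0$.

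By (3.7), all powers of $\varphi$ are biregular outside one finite union of points and curves of $\mathcal D$-degree zero. Let $Z'$ be a connected component of this union which meets $V_0$. It is a complete subset of $V_0$.

Take a general very ample divisor $\mathcal L$ on $\mathcal X$, with pull-back $L$ on $Y$, and put $\mathcal L_n=\varphi^{n*}\mathcal L$. On the graph of $\varphi^n$, let $G'$ be the part of $\pi^*\mathcal L_n-\pi'^*\mathcal L$ which lies over $Z'$. By the negativity lemma it is effective and supported on whole fibres of $\pi$. Its pull-back $G_n$ to $Y$ comes from a $\mathbb Q$-Cartier divisor of $X_0$ supported on $Z'$.

The divisor $\pi'^*\mathcal L+G'$ has square zero on each exceptional component of the special fibre, because there it is pulled back from a curve or a point. Its square on the whole special fibre equals its square on the generic fibre, which is $L^2$. Therefore $(L+G_n)^2=L^2$, that is,
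$$2L\cdot G_n+G_n^2=0. \tag{4.4}$$

In case (F), $G_n$ is a multiple of a fibre, so (4.4) gives $G_n=0$.

In the cases (N), (3.5) and (4.4) confine $G_n$ to an ellipsoid. On the other hand, for a curve $E$ over $Z'$, the number
$$G_n\cdot E=(\mathcal L_n-\mathcal L)\cdot E$$
is a polynomial in $n$. Indeed, $\varphi^*$ is unipotent on the class group of $\mathcal X$, which is a quotient of $\operatorname{Pic}X$. A bounded polynomial which vanishes at $n=0$ is zero. Hence $G_n^2=0$, and again $G_n=0$.

It follows that $G'=0$. Then $\pi'^*\mathcal L$ is trivial on the fibres of $\pi$ over $Z'$, so these fibres are points. Taking $n=\pm1$ proves the assertion.

### 4.4. The vector field

Let $e$ be the highest power of $t$ which divides $\varphi-1$ at the generic point of $X_0$. Since $X_0$ is integral, $e$ divides $\varphi-1$ at every point of $V_0$. So $(\varphi-1)/e$ reduces to a nonzero regular derivation $\delta$ of $V_0$. From $\varphi^*\omega=\gamma\omega$ we get
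$$\operatorname{Lie}_\delta\omega_0=c\,\omega_0,\qquad c\in k, \tag{4.5}$$
where $\omega_0$ is the reduction of $\omega$.

If $|e|>|\epsilon|$, then $\delta$ is $k$-linear. Otherwise we may take $e=\epsilon$, and $\delta$ extends $d/dz$. We show in each case that the first alternative is impossible, and that in the second $\delta$ is complete. The result then follows from (3.1). We use the fact that derivations lift to normalisations and to minimal resolutions of rational double points.

*Case (F).* The function $a=\delta h$ is regular on $C$, so it lies in $k(h)$. In the first alternative, (4.1) gives $a=0$. Then $\delta$ is a vector field on $C$ which has a zero with nilpotent linear part. On a smooth or nodal cubic such a field vanishes, a contradiction.

In the second alternative, $\delta$ multiplies the differential $du/w$ of $C$ by some $m\in k(h)$, and (4.5) reads $m+\partial_ha=c$. If $C$ is smooth, the discriminant is an invariant of weight 12 of the pair $(C,du/w)$. So $\delta\Delta_0=-12m\Delta_0$.

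If $C$ is nodal, put $\zeta=(\eta-\sqrt Q)/(\eta+\sqrt Q)$. Then $\delta\zeta/\zeta$ depends only on $h$, and $du/w=d\zeta/(\zeta\sqrt Q)$. This gives $\delta Q=-2mQ$. Near the node $a_\pm\sim8Q\zeta^{\pm1}$, so (4.3) gives $\delta\tilde d/\tilde d=2\,\delta Q/Q$. Hence $\delta\tilde\Delta=-12m\tilde\Delta$.

In both situations we obtain
$$\frac{\partial_zP+a\,\partial_hP}{P}=M(\partial_ha-c),\qquad\deg P\le M, \tag{4.6}$$
with $M=12$ or $M=14$.

Let $h_0\in k$, and let $n\ge0$ be the order of $P$ at $h_0$. If $a-h_0'$ has order $l\le0$ there, the leading terms of (4.6) give $n=Ml$, so $n=l=0$. Thus $a$ is a polynomial, and every root of $P$ is a solution of $h'=a$. If $a$ had degree $l\ge2$, then (4.6) at infinity would give $\deg P=Ml$, which is too large.

The equation for $h$ is therefore linear, and it preserves $P\ne0$. As $V_0$ is proper over this set, $\delta$ is complete.

*Case (N1).* We work on the minimal resolution $\Omega'$ of $\Omega$. It has three properties.

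- The form $\omega_0$ is not exact, because the step is one of its periods [5].
- $H^1(\Omega',\mathbb C)=0$, because the components at infinity are independent in the Picard group.
- Its regular functions are constant, by (3.5).

A $k$-linear field satisfying (4.5) thus has $c=0$, is Hamiltonian, and vanishes. This excludes the first alternative.

In the second alternative, (4.5) shows that the periods of $\omega_0$ are constant once $\omega_0$ is rescaled by a function of $z$. We now use the classification of these surfaces [5, 18]. At fixed periods, an additive surface of type $A$ has no moduli. Those of type $D$ or $E$ form the family of spaces of initial conditions of a Painlevé equation, parametrised by its independent variable. The Painlevé flow is complete on that family [19].

Locally in $z$, our family is therefore trivial or induced from a Painlevé family. In both cases it carries a complete field which preserves $\omega_0$. The difference between this field and $\delta$ is tangent to the fibres, so it vanishes by the argument just given.

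*Case (N2).* The tangent bundle of the group $\Omega$ is trivial and its regular functions are constant. Every $k$-linear field is therefore translation invariant. In the first alternative $\delta$ has a zero by (4.1), so it vanishes, a contradiction.

The universal vector extension carries a canonical lift of $d/dz$, given by the Gauss–Manin connection [16]. In the second alternative, $\delta$ differs from this lift by an invariant field. In flat coordinates its flow consists of translations, and so it is complete.

*Case (N3).* The derivation $\delta$ preserves the ruling and is tangent to $\Gamma$, where it commutes with $\iota$ and $j$. Choose the coordinate $s$ on $\Gamma$ in which these involutions are $s\mapsto-s$ and $s\mapsto1-s$. Then $\delta s$ is odd under both, and hence zero. Since $I$ is an affine function of $s(s-1)$, it follows that $\delta I$ is affine in $I$.

In the first alternative, $\delta$ thus vanishes on $\Gamma$ and $\delta I=0$. Its eigenvalue normal to $\Gamma$ is odd under $j$, and by (4.3) also under $\iota$. The eigenvalue is therefore zero, which gives $\delta=0$, a contradiction.

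In the second alternative $\delta$ is complete, because the normalisation of $\Omega$ is proper over the $I$-line.

## 5. A nongeneric form of the limit

Case (N4) needs a different treatment, since $\varphi_0$ could translate $I$. We shall bring the mapping to triangular form. Here we use the blow-up of $\mathcal S$ itself, without $\mathbb Q$-factorialisation.

Let $\mathcal T$ be the set of points of the analytic generic fibre, in the sense of Berkovich [20], which reduce into $\Omega$. It contains $\xi$, and by (3.6) it is preserved by $\varphi$.

The surface $\Omega$ is $\mathbb A^1\times\mathbb P^1$ with two sections glued by a nonzero translation of $I$. We rescale $I$ so that this translation is by $1$. Then $\Omega$ has an infinite cyclic étale cover $\mathbb A^1\times C_\infty$, where $C_\infty$ is an infinite chain of projective lines. This cover extends uniquely to the formal neighbourhood of $\Omega$. It defines a covering $\tilde{\mathcal T}\to\mathcal T$, whose deck group has a generator $\tau$.

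Since $H^1(C_\infty,\mathcal O)=0$, the function $I$ lifts to all orders in $t$. The functions on the formal cover then form the ring $R\langle I\rangle$, the $t$-adic completion of $R[I]$. The difference operator is surjective on $k[I]$, so we can choose the lift with $\tau^*I=I+1$.

The tangent sheaf of $C_\infty$ also has vanishing $H^1$, so a deformation of the chain is determined by the deformations of its nodes. The formal cover is therefore glued from charts
$$a_ib_i=d_i(I),\qquad b_ia_{i+1}=1,\qquad0\ne d_i\in tR\langle I\rangle,\quad i\in\mathbb Z. \tag{5.1}$$
Let $\Sigma$ be the set of zeros of all the $d_i$. It consists of finitely many $\tau$-orbits, and so meets each residue class in a finite set. Outside $\Sigma$, each fibre of $I$ is a whole multiplicative group with coordinate $\zeta=a_0$.

All fibres of $I$ are topologically trees. The Vietoris–Begle theorem, applied to finite unions of consecutive charts, gives $H^1(\tilde{\mathcal T},\mathbb Z)=0$. Our covering therefore generates $H^1(\mathcal T,\mathbb Z)$, and $\varphi$ lifts to it. We choose the lift which fixes a point over $\xi$. After squaring, it commutes with $\tau$.

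The function $\varphi(I)-I$ lies in $R\langle I\rangle$ and is $\tau$-invariant, so it is a constant $\beta$. By (2.3), $|\beta|<1$. Hence $\varphi$ permutes the points of $\Sigma$ within each residue class, and a power of $\varphi$ fixes them all.

Since $\varphi$ does not exchange the two ends of the chain, it then preserves every component of every singular fibre. It thus preserves the divisor of $\zeta$. On the other fibres it is linear in $\zeta$. We obtain
$$\varphi(I)=I+\beta,\qquad\varphi(\zeta)=g(I)\,\zeta, \tag{5.2}$$
where $g$ is analytic and invertible on the unit disc.

The residue field of $\xi$ has transcendence degree two, so $\xi$ lies on no analytic curve over $K$. In particular it does not lie over $\Sigma$, and $K(I,\zeta)$ is dense in $k(x,y)((t))$.

Write $I=c+t^nJ$, where $c\in R$, $|J|=1$ and the reduction of $J$ is not in $k$. Rescale $\zeta$ so that $|\zeta|=1$. Then (2.3) and (5.2) give
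$$\varphi(J)-J\in\epsilon R,\qquad g-1\in\epsilon R\langle J\rangle.$$
So $T$ preserves the ring $R\langle J\rangle[\zeta^{\pm1}]$. On its special fibre it induces the system
$$J'=b(z),\qquad\zeta'=r(J,z)\,\zeta, \tag{5.3}$$
with $r$ polynomial in $J$. This system is complete, and (3.1) applies. The proof of (B) is finished.

## 6. Continuous limits without the Painlevé property

It is known that linearisable systems need not have the Painlevé property, and that their discrete analogues can have unconfined singularities [21]. A simple instance is
$$\bar y=\frac{y}{1+\epsilon y},\qquad\bar x=(1+n\epsilon y)x. \tag{6.1}$$
Its degree grows at most linearly, so its entropy is zero. Its limit has the solution $x=x_0(z-z_0)^n$, which is branched when $n$ is not an integer.

To see that confinement alone is not sufficient either, we use the involutions studied by Blanc [22]. Take four general points $p_0,\dots,p_3$ on a smooth plane cubic $C$. Let $\sigma_i$ act on each line through $p_i$ as the involution which fixes its two other intersections with $C$.

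All the $\sigma_i$ become automorphisms after blowing up twenty points of $C$. Any product of them is therefore a confining mapping. They fix $C$ pointwise, and hence preserve the two-form with a simple pole on $C$.

Near a general point of $C$, choose local coordinates in which this form is $dx\wedge dy/y$. The mapping $g_i=\sigma_0\sigma_i$ then reads
$$\bar x=x+a_i(x)y+O(y^2),\qquad\bar y=y-a_i'(x)y^2+O(y^3). \tag{6.2}$$
Continued along $C$, the coefficient $a_i$ has poles where a line through $p_i$ is tangent to $C$, and the other two coefficients are regular there. So $a_1,a_2,a_3$ are linearly independent.

The mapping $g_2g_3^n$ has the form (6.2) with coefficient $b=a_2+na_3$. Its commutator with $g_1$, taken in a suitable order, is given to leading order by the Lie bracket:
$$\bar x=x+2\Lambda(x)y^2+O(y^3),\qquad\bar y=y-\Lambda'(x)y^3+O(y^4),\qquad\Lambda=a_1b'-a_1'b. \tag{6.3}$$
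The ratio $(a_2/a_1)'/(a_3/a_1)'$ is a nonconstant rational function on $C$. For all but finitely many integers $n$, the function $\Lambda$ therefore has a simple zero at a point where all the $\sigma_i$ are regular. We place this zero at $x=0$ and put $\alpha=\Lambda'(0)$.

The scaling $x=tX$, $y=t^2Y$, $\epsilon=t^4$ now gives the limit
$$X'=2\alpha XY^2,\qquad Y'=-\alpha Y^3. \tag{6.4}$$
This limit can be taken in birational coordinates. Choose affine coordinates in which $C$ is $x_2=cx_1^2+O(x_1^3)$, and replace $x$ and $y$ by suitable multiples of $x_1$ and $x_2-cx_1^2$. This changes $X$ and $Y$ by $O(t)$, and leaves (6.4) unchanged.

The solution $Y=(2\alpha(z-z_0))^{-1/2}$ has a movable branch point.

The commutator has positive entropy. Its degree is unbounded by (A), so otherwise it would preserve an elliptic fibration [12]. The strict transform of $C$ has genus one and negative square, so it cannot lie in a fibre. The commutator would then fix a point on the general fibre, and would have finite order. This establishes (C).

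## 7. Conclusion

We have shown that the agreement between the discrete and continuous integrability conditions of the Gambier system is a case of a general law. It holds for all mappings of bounded degree. It also holds for the discrete Painlevé equations of all types, under any scaling of the variables and parameters in which the step tends to the neutral element. Our proof uses the Painlevé property of the classical Painlevé equations and does not give a new proof of it.

The authors of [2] asked whether the resonances of a limit are systematically related to the lengths of the singularity patterns, and expected a negative answer. Example (6.4) supports their view for general confining mappings: confinement alone does not even prevent movable branching in the limit.

Two questions remain open. The first concerns limits in which the step does not tend to the neutral element, for instance when $q$ approaches a nontrivial root of unity. Inequality (3.3) is then unavailable, and another family of models would be needed. The second is whether (B) extends to mappings of higher order whose degree is unbounded.
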